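# Nonautonomous linear response from a single Neumann series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galatolo and Lucarini prove linear response for sequential dynamical systems by way of a quantitative continuity estimate for a resolvent. We give a proof that needs no such estimate. Once the perturbation parameter is placed inside the Banach space, alongside time, the whole theorem follows from one triangle inequality and one Neumann series. The proof also removes their weak power-boundedness hypothesis. The same inequality gives a necessary and sufficient condition for linear response when the forcing is bounded in the strong norm and the loss of memory is merely summable. We show that summability cannot be relaxed.

## 1. Introduction

### Previous results

Galatolo and Lucarini [1, Theorem 11] consider sequences of Markov operators that depend on a parameter $\varepsilon$ and act on a strong and a weak space. They prove that the equivariant family of measures is differentiable at $\varepsilon=0$, uniformly in time, and they give a series for the derivative.

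They encode the system in one operator $T_\varepsilon$ on a space of sequences. Their proof then has four stages.

1. Construct the resolvents $(I-T_\varepsilon)^{-1}$ [1, Lemma 9].
2. Bound $T_\varepsilon^k-T_0^k$ in two ways. One bound comes from loss of memory. The other comes from a telescoping identity and a hypothesis (A2), which says that the powers $T_\varepsilon^k$ are uniformly bounded in the weak norm on zero-mass sequences.
3. Balance these bounds at a logarithmic cut-off, obtaining a modulus of continuity for the resolvent [1, Lemma 10].
4. Split the forcing into its limit and a remainder, and treat the two parts in different norms.

I know of no other proof under these hypotheses. The sequel [2] refers to [1] for the theorem.

Related abstract theorems for random cocycles, under different hypotheses, are due to Dragičević and Sedro [3], Dragičević, Giulietti and Sedro [4], and Crimmins and Nakano [5]. The first two use three nested spaces, and the third uses Gouëzel–Keller–Liverani perturbation theory. Slower than exponential mixing is treated by Galatolo [6, §8] for abstract autonomous systems, and in [7] for sequential intermittent maps.

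The closest precedent for our method is Korepanov's argument for autonomous expanding interval maps [8, §4.1]. He expands the difference of invariant densities in powers of the perturbed operator, splits off a remainder, and passes to the limit term by term. He uses continuity in the parameter with respect to the norm in which mixing holds. That continuity is not assumed in [1].

### What is new

- Section 3 proves all three conclusions of [1, Theorem 11]. Stages 2–4 above are replaced by the one-step inequality (3). The proof has no comparison of powers or resolvents, no cut-off, and no splitting of the forcing. It uses no result from [1].
- Hypothesis (A2) is shown to be unnecessary.
- Section 4, which is not needed for the main proof, characterizes linear response under weaker hypotheses (Theorem 2). It also shows that the condition on the rate of memory loss there is optimal (Proposition 3).

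The tools are classical. Solving a fixed-point equation in a space of functions of the parameter is a standard route to the uniform contraction principle; for that principle see [9, Chapter 2]. The point here is the choice of space. We require *boundedness in the strong norm* and *continuity in the weak norm*, so that membership in the space is exactly the assertion to be proved.

The modulus of continuity in [1, Lemma 10] is not part of their theorem, and we do not derive it.

## 2. The theorem

Let $B_s\subseteq B_w$ be Banach spaces of finite signed Borel measures on a separable metric space $X$, with $\|\cdot\|_w\le\|\cdot\|_s$. Assume that
$$V_s=\{v\in B_s: v(X)=0\}$$
is closed in $B_s$. For $n\in\mathbb Z$ and $\varepsilon\in J=[0,\varepsilon_0)$, let $L_n^\varepsilon$ be positive, mass-preserving linear operators, bounded on $B_s$ and on $B_w$ uniformly in $n$. This is the setting of [1, §2].

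Put
$$\mathcal B_s=\ell^\infty(\mathbb Z;B_s),\qquad \mathcal B_w=\ell^\infty(\mathbb Z;B_w),\qquad \mathcal V=\ell^\infty(\mathbb Z;V_s).$$
We write the strong and weak norms of a sequence as
$$\|v\|=\sup_n\|v_n\|_s,\qquad |v|=\sup_n\|v_n\|_w,$$
so that $|v|\le\|v\|$. The shift and the global transfer operator are
$$(Sv)_n=v_{n+1},\qquad (T_\varepsilon v)_n=L^\varepsilon_{n-1}v_{n-1}.$$
Both preserve $\mathcal V$. Let $M$ be the operator norm of $T_0$ on $\mathcal B_w$.

The following hypotheses are Assumptions 5–7 of [1]. Limits in $\varepsilon$ are always taken as $\varepsilon\downarrow0$.

**(H1)** For each $\varepsilon\in J$ there is a sequence $\mu^\varepsilon$ of probability measures with $T_\varepsilon\mu^\varepsilon=\mu^\varepsilon$, and $\sup_\varepsilon\|\mu^\varepsilon\|\le M_s<\infty$.

**(H2)** The sequences $g^\varepsilon_n=\varepsilon^{-1}(L_n^\varepsilon-L_n^0)\mu_n^0$ satisfy $\|g^\varepsilon-g\|\to0$ for some $g\in\mathcal B_s$. (In [1], $g_n$ is written $\dot L_n\mu_n$.)

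**(H3)** $\delta_\varepsilon:=\sup_n\|L_n^\varepsilon-L_n^0\|_{B_s\to B_w}\to0$.

**(H4)** There are $C\ge1$ and $\rho\in(0,1)$ such that, for all $\varepsilon\in J$, $n\in\mathbb Z$, $k\ge0$ and $v\in V_s$,
$$\|L^\varepsilon_{n-1}\cdots L^\varepsilon_{n-k}v\|_s\le C\rho^k\|v\|_s .$$

An empty product is the identity. Since $(T_\varepsilon^kv)_n=L^\varepsilon_{n-1}\cdots L^\varepsilon_{n-k}v_{n-k}$, hypothesis (H4) says that $T_\varepsilon^k$ has norm at most $C\rho^k$ on $\mathcal V$.

For $0<\varepsilon<\varepsilon_0$, set
$$h^\varepsilon=\frac{\mu^\varepsilon-\mu^0}{\varepsilon}.$$

**Theorem 1** ([1, Theorem 11], without (A2)). *Assume (H1)–(H4). Then:*

*(i) The family $(h^\varepsilon)$ is bounded in $\mathcal B_s$ and converges in $\mathcal B_w$ to a limit $\eta$.*

*(ii) The limit $\eta$ lies in $\mathcal V$ and is the unique solution in $\mathcal V$ of $(I-T_0)\eta=S^{-1}g$. Moreover,*
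$$\eta=\sum_{k\ge0}T_0^kS^{-1}g\quad\text{in }\mathcal B_s .$$

*(iii) For every $n\in\mathbb Z$,*
$$\eta_n=\sum_{k\ge0}L^0_{n-1}\cdots L^0_{n-k}\,g_{n-k-1},$$
*and this series converges absolutely in $B_s$, uniformly in $n$.*

## 3. The proof

**The equation.** Put $f^0=S^{-1}g$. For $\varepsilon>0$, put $f^\varepsilon=S^{-1}g^\varepsilon=\varepsilon^{-1}(T_\varepsilon-T_0)\mu^0$. By (H1), $h^\varepsilon\in\mathcal V$ and
$$(I-T_\varepsilon)h^\varepsilon=f^\varepsilon\qquad(\varepsilon>0).\tag{1}$$
Hence $f^\varepsilon\in\mathcal V$. Since $\mathcal V$ is closed, (H2) gives $f^0\in\mathcal V$ too. The norms $\|f^\varepsilon\|$ are bounded near $0$ by (H2). They are bounded away from $\varepsilon=0$ because (1) gives $\|f^\varepsilon\|\le 2(1+C)M_s/\varepsilon$.

**The space.** It follows that $f=(f^\varepsilon)_{\varepsilon\in J}$ belongs to
$$\mathcal C=\bigl\{v\in\ell^\infty(J;\mathcal V):\ |v^\varepsilon-v^0|\to0\bigr\}.\tag{2}$$
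This is a closed subspace of the Banach space $\ell^\infty(J;\mathcal V)$. Indeed, it is the kernel of the seminorm $\limsup_{\varepsilon\downarrow 0}|v^\varepsilon-v^0|$, which is at most $2\sup_\varepsilon\|v^\varepsilon\|$.

**The series.** Define $T$ on $\ell^\infty(J;\mathcal V)$ by $(Tv)^\varepsilon=T_\varepsilon v^\varepsilon$. For $x\in\mathcal B_s$ and $y\in\mathcal B_w$,
$$|T_\varepsilon x-T_0y|\le|(T_\varepsilon-T_0)x|+|T_0(x-y)|\le\delta_\varepsilon\|x\|+M|x-y|.\tag{3}$$
Taking $x=v^\varepsilon$ and $y=v^0$, and using (H3), we see that $T$ maps $\mathcal C$ into itself. By (H4), $T^k$ has norm at most $C\rho^k$. Therefore
$$u=\sum_{k\ge0}T^kf\ \text{ converges in }\mathcal C,\qquad (I-T)u=f.\tag{4}$$

**The conclusion.** Each $I-T_\varepsilon$ is injective on $\mathcal V$, since $x=T_\varepsilon x$ implies $x=T_\varepsilon^kx\to0$ as $k\to\infty$. So (1) and (4) give $u^\varepsilon=h^\varepsilon$ for $\varepsilon>0$. Put $\eta=u^0$.

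Then $u\in\mathcal C$ is assertion (i). Evaluating (4) at $\varepsilon=0$, and using injectivity, gives (ii). The $n$-th coordinate of the series in (ii) is the series in (iii), whose $k$-th term has strong norm at most $C\rho^k\|g\|$ for every $n$. ∎

## 4. Two complements

### A criterion under summable loss of memory

The proof above never separates $f^\varepsilon$ into a limit and a remainder. As a result, convergence of the forcing in the weak norm is enough, and this condition is also necessary. Loss of memory may likewise be measured from the strong norm to the weak norm, which allows polynomial rates.

**Theorem 2.** *Assume (H1) and (H3). Replace (H2) and (H4) by:*

**(H2′)** *$K:=\sup_{\varepsilon>0}\|g^\varepsilon\|<\infty$.*

**(H4′)** *The operators $T_\varepsilon$ are uniformly bounded on $\mathcal V$, and there are numbers $a_k$ with*
$$|T_\varepsilon^kv|\le a_k\|v\|\qquad(\varepsilon\in J,\ k\ge0,\ v\in\mathcal V).$$

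*Suppose that $\sum_ka_k<\infty$. Then $h^\varepsilon$ converges in $\mathcal B_w$ if and only if $g^\varepsilon$ converges in $\mathcal B_w$. If $g^\varepsilon\to g$ in $\mathcal B_w$, then*
$$\lim_{\varepsilon\downarrow0}h^\varepsilon=\sum_{k\ge0}T_0^kS^{-1}g,$$
*and the series converges absolutely in $\mathcal B_w$.*

*Proof.* Equation (1) used only (H1). Iterating it gives
$$h^\varepsilon=\sum_{k<N}T_\varepsilon^kf^\varepsilon+T_\varepsilon^Nh^\varepsilon .$$
For fixed $\varepsilon>0$, the last term has weak norm at most $a_N\|h^\varepsilon\|$, which tends to $0$ as $N\to\infty$. Thus
$$h^\varepsilon=\sum_{k\ge0}T_\varepsilon^kf^\varepsilon\ \text{ in }\mathcal B_w,\qquad |T_\varepsilon^kf^\varepsilon|\le Ka_k.\tag{5}$$
Also, $\sup_{\varepsilon>0}\|T_\varepsilon^kf^\varepsilon\|<\infty$ for each fixed $k$.

Suppose that $g^\varepsilon\to g$ in $\mathcal B_w$. By (3) and induction on $k$, we have $T_\varepsilon^kf^\varepsilon\to T_0^kS^{-1}g$ in $\mathcal B_w$. Dominated convergence in (5) gives the stated limit and the absolute convergence of its series.

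For the converse, apply $T_\varepsilon-T_0$ to (5). The $k$-th term of the resulting series has weak norm at most $\delta_\varepsilon\|T_\varepsilon^kf^\varepsilon\|$, which tends to $0$. Its weak norm is also at most $K(a_{k+1}+Ma_k)$, which is summable. By dominated convergence, $|(T_\varepsilon-T_0)h^\varepsilon|\to0$. Hence, if $h^\varepsilon$ converges in $\mathcal B_w$, so does
$$S^{-1}g^\varepsilon=(I-T_0)h^\varepsilon-(T_\varepsilon-T_0)h^\varepsilon. \qquad ∎$$

### Summability cannot be relaxed

Particular systems can have linear response despite nonsummable mixing [8]. In the generality of Theorem 2, however, every nonincreasing nonsummable rate admits a counterexample, up to a constant factor in the rate. We use a standard absorbing chain and perturb it by random restarts.

**Proposition 3.** *Let $1=b_0\ge b_1\ge\cdots$ be positive numbers with $\sum_kb_k=\infty$. There is a time-independent family of Markov operators that satisfies (H1), (H2), (H2′), (H3), and (H4′) with $a_k=2b_k$, and for which $|h^\varepsilon|\to\infty$.*

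*Proof.* Let $X=\{*,0,1,2,\dots\}$, and let $e_x$ be the unit mass at $x$. Take $B_w=\ell^1(X)$, and let $B_s$ be the weighted $\ell^1$ space with norm
$$\|v\|_s=|v(*)|+\sum_{j\ge0}\frac{|v(j)|}{b_j}.$$
Define a Markov operator $U$ by
$$Ue_*=e_*,\qquad Ue_j=\frac{b_{j+1}}{b_j}\,e_{j+1}+\Bigl(1-\frac{b_{j+1}}{b_j}\Bigr)e_* .$$
For $0\le\varepsilon<1$, put
$$L^\varepsilon v=(1-\varepsilon)Uv+\varepsilon\,v(X)\,e_0,$$
and take $L_n^\varepsilon=L^\varepsilon$ for all $n$. We identify constant sequences with their values.

These operators have norm $1$ on $B_w$. They have norm at most $2$ on $B_s$, since $\|Ue_j\|_s\le 1/b_j+1\le 2\|e_j\|_s$. Also $\delta_\varepsilon\le2\varepsilon$, so (H3) holds.

A measure $v\in V_s$ equals $\sum_{j\ge0}v(j)(e_j-e_*)$ and satisfies $(L^\varepsilon)^kv=(1-\varepsilon)^kU^kv$. Moreover,
$$U^k(e_j-e_*)=\frac{b_{j+k}}{b_j}\,(e_{j+k}-e_*).$$
Since $b_{j+k}\le b_k$, we obtain $\|(L^\varepsilon)^kv\|_w\le2b_k\|v\|_s$. This proves (H4′).

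Put $\mu^0=e_*$ and, for $\varepsilon>0$,
$$\mu^\varepsilon=\varepsilon\sum_{k\ge0}(1-\varepsilon)^kU^ke_0=e_*+\varepsilon\sum_{k\ge0}(1-\varepsilon)^kb_k\,(e_k-e_*).$$
The first expression shows that $\mu^\varepsilon$ is a probability measure fixed by $L^\varepsilon$. The second then gives
$$\|\mu^\varepsilon\|_s=\mu^\varepsilon(*)+\varepsilon\sum_{k\ge0}(1-\varepsilon)^k\le2,$$
so (H1) holds. We have $g^\varepsilon=e_0-e_*$ for every $\varepsilon>0$, so (H2) and (H2′) hold. Finally, by monotone convergence,
$$|h^\varepsilon|=2\sum_{k\ge0}(1-\varepsilon)^kb_k\longrightarrow\infty. \qquad ∎$$
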